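\documentclass[11pt]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm, enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{warning}[theorem]{Warning}

\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathbb W}
\newcommand{\bS}{\mathbb S}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\C}{\mathcal C}
\newcommand{\U}{\mathcal U}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\epi}{epi}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\colim}{colim}

\title{Wild Betti sheaves in infinite dimensions}
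\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the Fourier equivalence for wild Betti sheaves, due to Tamarkin and Scholze, beyond finite-dimensional vector spaces. For every Fr\'echet space $V$, the Fourier transform identifies wild sheaves on $V$ with the category generated by wild sheaves on the compact subsets of the dual $V'$, and the same holds with $V$ and $V'$ exchanged. The equivalence holds for an arbitrary topological vector space once it is replaced by its locally convex completion, formed as a locale. We also determine exactly which pairings of vector spaces give a Fourier equivalence without any completion. The coefficient category remains universal in this generality.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A Fourier transform for sheaves requires an exponential local system on the line, and ordinary Betti sheaves do not have one. In \cite{Scholze}, Scholze remedies this by taking coefficients in the category $\W$ of completely and continuously $\R$-filtered spectra, which recovers a construction of Tamarkin \cite{Tamarkin}. There is then an invertible sheaf $\exp\in\D(\R,\W)$. For a finite-dimensional real vector space $V$, with dual $V'$ and pairing $b\colon V\times V'\to\R$, the kernel $b^\ast\exp$ defines an equivalence
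\[
\D(V',\W)\cong\D(V,\W);
\]
see \cite[Theorem 3.5]{Tamarkin} and \cite[Theorem 4.1]{Scholze}. Scholze also shows that $\W$ is universal for this purpose.

The proof needs finite dimension throughout. The transform is defined by compactly supported cohomology, its inverse involves a shift by $\dim V$, and the inversion formula is checked on stalks. None of this is available for a Banach space. Nor can one pass to a limit over finite-dimensional quotients, as these only see the weak topology. In fact, with ordinary sheaves on both sides there can be no equivalence with the usual properties (Warning~\ref{warn:asym}).

The goal of this note is to remove the restriction on the dimension. One has to treat the two sides differently. On $V$ we take all wild sheaves. On $V'$ we take
\[
\D_!(V',\W)=\colim_K\D(K,\W),
\]
the colimit along pushforwards over the weak-$\ast$ compact equicontinuous subsets $K\subset V'$. This is $\D(V',\W)$ in finite dimensions. The definition makes sense for any vector space $E$ with a suitable family of compact subsets, that is, for any compactological vector space. We prove the following.
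\begin{enumerate}
\item[{\rm (i)}] For every topological vector space $V$, the Fourier transform is an equivalence
\[
\D_!(V',\W)\cong\D(\widehat V,\W),
\]
where $\widehat V$ is the limit, in locales, of the Banach spaces attached to the continuous seminorms of $V$ (Theorem~\ref{thm:main}). It takes convolution to the tensor product.
\item[{\rm (ii)}] For any pairing between a Hausdorff topological vector space $V$ and a compactological vector space $E$, the Fourier transform $\D_!(E,\W)\to\D(V,\W)$ is an equivalence if and only if $E=V'$ and $V$ is locally convex and supercomplete in the sense of Isbell (Theorem~\ref{thm:pairs}).
\end{enumerate}
All Fr\'echet spaces satisfy the condition in (ii), and so do their duals with the topology of compact convergence. Thus there are Fourier equivalences in both directions between a Banach space and its dual Smith space, or between Schwartz functions and tempered distributions. The condition fails for $\ell^p$ with $0<p<1$, and for $\R^I$ with $I$ uncountable.

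The proof for a Banach space has two parts. First, the Fourier transform identifies wild sheaves on the ball of radius $n$ in $V'$ with sheaves, modulo constants, for the topology on $V\times\R$ whose open sets are the epigraphs of $n$-Lipschitz functions. Second, these topologies converge as locales when $n\to\infty$, after truncation, to the one that computes $\D(V,\W)$. The second part is where completeness of $V$ enters.

To our knowledge, the earlier Fourier equivalences for Betti sheaves are all finite-dimensional. Several of our tools have finite-dimensional models. The Lipschitz topologies are $\gamma$-topologies of Kashiwara--Schapira \cite[Section 3.5]{KS}, and they also occur as spaces of formal balls in the work of Vickers \cite{Vickers} on localic completions. The Fourier dual description of sheaves supported on a closed subset is due to Tamarkin \cite[Theorem 3.6]{Tamarkin}; see also \cite{Zhang}, and \cite{Vaintrob} for a toric counterpart. The link with the Legendre transform appears in \cite[Section 5.4]{KSLaplace} and \cite[Proposition 4.2]{Scholze}. In algebraic geometry, Beraldo \cite{Beraldo} constructs a Fourier transform for $D$-modules on ind-pro-finite-dimensional spaces by passage to the limit. For recent Cartier dualities in other settings, see \cite{ArinkinMundinger}, \cite{RodriguezCamargo}.

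\section{The coefficients}

We work with presentable stable $\infty$-categories. Their colimits and tensor products are formed with respect to colimit-preserving functors, so that a colimit is also the limit along the right adjoints. We write $\Hom$ for mapping spectra. For a topological space or locale $X$, let $\D(X)$ be the category of sheaves of spectra, and let $\D(X,\C)=\D(X)\otimes\C$ be the category of $\C$-valued sheaves. We do not hypercomplete, and we will not test isomorphisms on stalks. For an open or closed subset $A\subset X$, let $\bS_A$ be the extension by zero of the constant sheaf.

We use the following standard facts; see \cite[Chapters 6 and 7]{HTT}, \cite[Section 5.5.5]{HA} and \cite{Aoki}.
\begin{enumerate}
\item[{\rm (a)}] A presheaf is a sheaf if and only if it vanishes on $\emptyset$, satisfies Mayer--Vietoris, and takes directed unions to limits. If $\mathcal B$ is a basis stable under binary intersections, then every sheaf is right Kan extended from $\mathcal B$, and the $\bS_U$ with $U\in\mathcal B$ generate $\D(X)$.
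\item[{\rm (b)}] The functor $X\mapsto\D(X)$ takes products of locales to tensor products, and cofiltered limits of locales to colimits. A product of two spaces agrees with their product as locales if one factor is locally compact (not necessarily Hausdorff).
\item[{\rm (c)}] If $K$ is compact Hausdorff, then $\Gamma(K,-)$ preserves colimits, and $\D(K)$ is self-dual, with pullback dual to pushforward. Pushforward along $X\times K\to X$ is $\mathrm{id}\otimes\Gamma(K,-)$. In particular, it preserves colimits and satisfies base change and the projection formula. Similarly, pullback along $r\colon X\times\R\to X$ has the left adjoint $r_\sharp=\mathrm{id}\otimes\Gamma_c(\R,-)[1]$.
\end{enumerate}

Our substitute for computations on stalks is the following form of homotopy invariance.

\begin{proposition}\label{prop:convex}
Let $T$ be a topological vector space, let $Y$ be a topological space, and let $\Omega\subset T\times Y$ be a subspace such that $q\colon\Omega\to Y$ has convex fibres. Assume that $Y$ is covered by open subsets $Y'$ for which $\{a\}\times Y'\subset\Omega$ for some $a\in T$. Then $A\cong q_\ast q^\ast A$ for all $A\in\D(Y,\C)$.
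\end{proposition}

\begin{proof}
The claim is local, so assume $Y'=Y$. Then $a$ defines a section $s$ of $q$, and $sq$ is homotopic to the identity over $Y$ along straight lines. Pullback along $\Omega\times[0,1]\to\Omega$ is fully faithful by (c). Hence $sq$ acts as the identity on $q_\ast q^\ast A$, and restriction along $s$ is inverse to $A\to q_\ast q^\ast A$.
\end{proof}

Let $\vec\R$ be the real line with the topology whose open sets are the intervals $(r,\infty)$, $r\in[-\infty,\infty]$. A sheaf $F$ on $\vec\R$ is the same thing as a continuously $\R$-filtered spectrum, via $\mathrm{Fil}_r=F((r,\infty))$. The filtration is complete if and only if $F(\R)=0$. Thus the category $\W$ of \cite[Definition 2.2]{Scholze} is the quotient of $\D(\vec\R)$ by the constant sheaves. Likewise, $\D(X,\W)$ is the quotient of $\D(X\times\vec\R)$ by the sheaves pulled back from $X$. It identifies with the full subcategory of sheaves that vanish on $U\times\R$ for all open $U\subset X$.

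For a topological space $X$, the open subsets of $X\times\vec\R$ are the strict epigraphs
\[
\epi(f)=\{(x,t)\mid t>f(x)\}
\]
of upper semicontinuous functions $f\colon X\to[-\infty,\infty]$. Let $\bS(f)\in\D(X,\W)$ be the image of $\bS_{\epi(f)}$. It is also the image of $\bS_{\{t\leq f(x)\}}[-1]$. If $g$ is continuous and real-valued, then $\bS(g)=g^\ast\exp$ is the invertible sheaf of \cite[Proposition 3.1]{Scholze}. Tensoring with it is induced by the shear $(x,t)\mapsto(x,t+g(x))$, so $\bS(f)\otimes\bS(g)=\bS(f+g)$. We will use the vanishing
\begin{equation}\label{eq:vanishing}
\Gamma_c(\R,\exp)=0
\end{equation}
from \cite[Proposition 3.3]{Scholze}.

The unit $\Sp\to\W$ has a colimit-preserving retraction $\rho\colon\W\to\Sp$. Indeed, the cofibre of the map from the stalk at $-1$ to the stalk at $1$ kills the constant sheaves on $\vec\R$ and takes $\bS_{(0,\infty)}$ to $\bS$.

\begin{proposition}\label{prop:conservative}
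Let $c\colon X\to Y$ be a map of locales. If $c^\ast\colon\D(Y,\W)\to\D(X,\W)$ is an equivalence, then $c$ is an isomorphism.
\end{proposition}

\begin{proof}
By means of $\rho$, the functor $c^\ast\colon\D(Y)\to\D(X)$ is a retract of an equivalence, hence an equivalence. It is $t$-exact, so it induces an equivalence on abelian sheaves. The opens of a locale are the abelian subsheaves of the constant sheaf $\mathbb F_2$.
\end{proof}

Dividing by constant sheaves can be expressed in terms of supports.

\begin{proposition}\label{prop:irreducible}
Let $Y$ be an irreducible topological space, and let $\D(Y)/\Sp$ be the quotient of $\D(Y)$ by the constant sheaves. Then pushforward induces an equivalence
\[
\colim_Z\D(Z)\cong\D(Y)/\Sp,
\]
where $Z$ runs through the closed subsets $Z\neq Y$.
\end{proposition}

\begin{proof}
A constant sheaf on $Y$ has the same value on all nonempty open sets, and the quotient is the full subcategory of all $F$ with $F(Y)=0$. Regard $\D(Z)$ as the category of sheaves supported on $Z$. The right adjoint of its inclusion is given by $(\Gamma_ZF)(U)=\fib(F(U)\to F(U\setminus Z))$, and it kills constant sheaves.

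An object of the colimit is a compatible family $(G_Z)$ with $\Gamma_ZG_{Z'}=G_Z$ for $Z\subset Z'$. Our functor takes it to the class of $\colim G_Z$, and its right adjoint is $F\mapsto(\Gamma_ZF)_Z$. The latter is conservative: if all $\Gamma_ZF$ vanish, then $F(U)=F(Y)=0$ for all nonempty $U$.

It remains to see that the unit is an isomorphism. Let $P$ be the colimit of the $G_Z$ as presheaves. For every $Z$ and every open $U$ there is a fibre sequence
\[
G_Z(U)\to P(U)\to P(U\setminus Z).
\]
In a directed union of nonempty open sets, we may assume that all members contain one fixed member $Y\setminus Z$. The third term is then independent of the member, so $P$ takes the union to a limit. The other conditions in (a) are preserved by filtered colimits. Hence $P$ is a sheaf, and the fibre sequence says that $\Gamma_ZP=G_Z$.
\end{proof}

\section{The Fourier transform}

From now on, topological vector spaces are real and Hausdorff. A \emph{compactological vector space} is a real vector space $E$ with a directed family of subsets covering $E$, called its compact subsets, each carrying a compact Hausdorff topology. One requires that inclusions between compact subsets are continuous, that closed subspaces of compact subsets are compact subsets, and that the addition $K\times K'\to E$ and the multiplication $[-n,n]\times K\to E$ factor continuously through compact subsets. These are essentially the quasiseparated condensed vector spaces of \cite{Analytic}.

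\begin{example}
Let $V$ be a topological vector space. Its continuous dual $V'$ is compactological, the compact subsets being the weak-$\ast$ closed equicontinuous subsets with their weak-$\ast$ topology. The convex sets $B_p=\{\xi\mid|\xi|\leq p\}$, for continuous seminorms $p$ on $V$, are cofinal among them.
\end{example}

\begin{definition}
For a compactological vector space $E$, let
\[
\D_!(E,\C)=\colim_K\D(K,\C),
\]
the colimit over the compact subsets along pushforwards.
\end{definition}

Concretely, an object is a family of sheaves $A_K$ on the compact subsets that is compatible under $i^!$. Each $\D(K,\C)$ embeds fully faithfully. If $E$ is finite-dimensional, then $\D_!(E,\C)=\D(E,\C)$, since the closed balls are interleaved with the open ones.

A \emph{pairing} between a topological vector space $V$ and $E$ is a bilinear map $b\colon V\times E\to\R$ that is continuous on $V\times K$ for every compact subset $K$. Equivalently, it is a linear map $\beta\colon E\to V'$ taking compact subsets continuously to compact subsets. Writing $\pi_V,\pi_K$ for the projections of $V\times K$, we set
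\[
\F_K(A)=\pi_{V\ast}(\pi_K^\ast A\otimes\bS(b)).
\]
These functors assemble into the \emph{Fourier transform}
\[
\F_b\colon\D_!(E,\W)\to\D(V,\W).
\]
More precisely, by (b) and (c), a $\W$-linear colimit-preserving functor $\D_!(E,\W)\to\D(X,\W)$ is the same as an object of $\lim_K\D(X\times K,\W)$, the limit being taken along pullbacks. The functor $\F_b$ corresponds to $b^\ast\exp$. This description applies to any locale $X$ with compatible maps $X\times K\to\R$, and it is functorial for pullback in $X$ and pushforward in $E$. In finite dimensions we recover the transform of \cite{Scholze}.

\begin{warning}\label{warn:asym}
In finite dimensions, the Fourier transform takes the skyscraper sheaf $\delta_0$ to the unit, and the unit to a sheaf supported at $0$. If $V$ is an infinite-dimensional Banach space, then no equivalence $\D(V',\W)\cong\D(V,\W)$ has these two properties, whatever topology is put on $V'$. Indeed, $V\setminus\{0\}$ is contractible \cite{Dugundji}. By homotopy invariance, $\Hom(M,\bS(0))=0$ for every $M\in\D(V,\W)$ supported at $0$. On $V'$, however, $\Hom(\bS(0),\delta_0)\neq0$.
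\end{warning}

One half of Fourier inversion holds on any topological vector space.

\begin{proposition}\label{prop:ff}
For every topological vector space $V$ and every compact subset $K\subset V'$, the functor $\F_K\colon\D(K,\W)\to\D(V,\W)$ is fully faithful.
\end{proposition}

\begin{proof}
For $A,B\in\D(K,\W)$, adjunction gives
\[
\Hom(\F_KA,\F_KB)=\Hom(\pi_V^\ast\F_KA\otimes\bS(-b),\pi_K^\ast B).
\]
Under this identification, the map induced by $\F_K$ is $\pi_K^\ast$, followed by composition with the counit
\[
\epsilon\colon\pi_V^\ast\F_KA\otimes\bS(-b)\to\pi_K^\ast A.
\]
By Proposition~\ref{prop:convex}, $\pi_K^\ast$ is fully faithful. So we must show that $\Hom(\fib(\epsilon),\pi_K^\ast B)=0$.

Use coordinates $(v,\xi,\eta)$ on $V\times K\times K$. Let $\pr$ be the projection forgetting $\eta$, and let $A_\eta$ be the pullback of $A$ along $\eta$. For $O\subset K\times K$ open, put
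\[
N(O)=\pr_\ast\bigl(\bS_{V\times O}\otimes A_\eta\otimes\bS(b(v,\eta-\xi))\bigr).
\]
By base change, the source of $\epsilon$ is $N(K\times K)$, and $\epsilon$ is restriction to the diagonal $\Delta=\{\xi=\eta\}$. Thus $\fib(\epsilon)=N(K\times K\setminus\Delta)$. Now $N$ is a cosheaf, and the complement of $\Delta$ is covered by the open sets $O_w=\{b(w,\eta-\xi)\neq0\}$, $w\in V$. It therefore suffices to show that $\Hom(N(O),\pi_K^\ast B)=0$ when $\emptyset\neq O\subset O_w$.

Some continuous functional is nonzero on $w$, and its kernel $V_0$ gives a topological decomposition $V=\R w\times V_0$. Write $r$ for the projections that forget the factor $\R w$. As $\pi_K$ factors through $r$, it is enough to see that $r_\sharp N(O)=0$. By (c), $r_\sharp$ commutes with $\pr_\ast$, with extension by zero from $O$, and with tensoring by $A_\eta$. So we need
\[
r_\sharp\,\bS(b(v,\eta-\xi))=0\quad\text{on }V_0\times O.
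\]
Over $V_0\times O$, the function $b(v,\eta-\xi)$ is a fibre coordinate for $r$. Hence the left side is the constant sheaf with value $\Gamma_c(\R,\exp)[1]$, which is zero by \eqref{eq:vanishing}.
\end{proof}

To find the image of $\F_K$, we use the Legendre transform.

\begin{proposition}\label{prop:legendre}
Let $K\subset V'$ be a compact convex subset. Let $g\colon K\to[-\infty,\infty)$ be concave, upper semicontinuous and not identically $-\infty$. Then $\F_K\bS(g)\cong\bS(f)$, where
\[
f(v)=\max_{\xi\in K}\,(g(\xi)+b(v,\xi)).
\]
\end{proposition}

\begin{proof}
The function $f$ is real-valued and continuous, by equicontinuity of $K$. Consider the closed subsets
\[
Y=\{t\leq f(v)\}\subset V\times\vec\R,\qquad Z=\{t\leq g(\xi)+b(v,\xi)\}\subset V\times K\times\vec\R,
\]
and let $\pi$ be the projection forgetting $K$. It suffices to show that $\bS_Y\to\pi_\ast\bS_Z$ is an isomorphism. For $\varepsilon>0$, let
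\[
Z_\varepsilon=\{t\leq g(\xi)+b(v,\xi)+\varepsilon\}\cap\pi^{-1}(Y).
\]
This closed set has convex fibres over $Y$. If $\xi_0$ attains the maximum defining $f(v_0)$, then $\xi_0$ is a constant section of $Z_\varepsilon\to Y$ over the open subset where $f(v)<g(\xi_0)+b(v,\xi_0)+\varepsilon$. This subset contains all points of $Y$ above $v_0$. So Proposition~\ref{prop:convex}, with $T=V'$ in the weak-$\ast$ topology, gives $\bS_Y\cong\pi_\ast\bS_{Z_\varepsilon}$. Finally, $Z=\bigcap_\varepsilon Z_\varepsilon$, so $\bS_Z=\colim_{\varepsilon\to0}\bS_{Z_\varepsilon}$, and $\pi_\ast$ preserves colimits.
\end{proof}

\section{Lipschitz sheaves}

In this section $V$ is a Banach space, and $B_n\subset V'$ is the closed ball of radius $n$, for an integer $n\geq1$. Let $Y_n$ be the set $V\times\R$ with the topology whose open sets are the empty set, the whole set, and the sets $\epi(f)$ for $n$-Lipschitz $f\colon V\to\R$. This is an irreducible space, and the identity is a continuous map
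\[
\phi_n\colon V\times\vec\R\to Y_n.
\]
An $n$-Lipschitz function $f$ is the infimum of the convex functions $f(v)+n\|\cdot-v\|$. So the epigraphs of convex $n$-Lipschitz functions form a basis of $Y_n$, which is stable under binary intersections.

\begin{proposition}\label{prop:lipschitz}
The functor $\phi_n^\ast$ is fully faithful, and it induces a fully faithful functor
\[
\D(Y_n)/\Sp\to\D(V,\W).
\]
The latter has the same essential image as $\F_{B_n}$.
\end{proposition}

\begin{proof}
For upper semicontinuous $f\colon V\to[-\infty,\infty]$, put
\[
f^\flat(x)=\inf_{v\in V}\,(f(v)+n\|x-v\|).
\]
Then $\epi(f^\flat)$ is the smallest open subset of $Y_n$ containing $\epi(f)$. Hence, for $F\in\D(Y_n)$, the sheaf $\phi_n^\ast F$ is the sheafification of the presheaf $\epi(f)\mapsto F(\epi(f^\flat))$. We claim that sheafification does not change the values on convex sets:
\begin{equation}\label{eq:gamma}
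(\phi_n^\ast F)(\epi(f))=F(\epi(f^\flat))\quad\text{if $\epi(f)$ is convex.}
\end{equation}

Let $q\colon V\times Y_n\to Y_n$ be the projection, and let
\[
\theta\colon V\times Y_n\to V\times\vec\R,\qquad(v,x,t)\mapsto(v,t-n\|x-v\|).
\]
The map $\theta$ is continuous. Indeed, if $U_\varepsilon$ is the open $\varepsilon$-ball around $v$, then $\theta$ maps $U_\varepsilon\times\epi(r+n\varepsilon+n\|\cdot-v\|)$ into $U_\varepsilon\times(r,\infty)$. The open set $\theta^{-1}(\epi(f))$ has image $\epi(f^\flat)$ under $q$, so we get a map of presheaves
\[
F(\epi(f^\flat))\to(\theta_\ast q^\ast F)(\epi(f)).
\]
The fibre of $\theta^{-1}(\epi(f))$ over $(x,t)$ is $\{v\mid f(v)+n\|x-v\|<t\}$, which is convex when $\epi(f)$ is. In that case the map is an isomorphism by Proposition~\ref{prop:convex}, whose hypothesis on sections holds by openness. The convex open subsets of $V\times\vec\R$ form a basis stable under binary intersections. So (a) shows that the sheaf $\theta_\ast q^\ast F$ is the sheafification, proving \eqref{eq:gamma}.

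Applying \eqref{eq:gamma} to convex $n$-Lipschitz functions gives $F\cong\phi_{n\ast}\phi_n^\ast F$. Applying it to $U\times\R$, for $U$ convex, open and nonempty, gives $(\phi_n^\ast F)(U\times\R)=F(Y_n)$. Thus $\phi_n^\ast$ takes the subcategory $\{F\mid F(Y_n)=0\}$ into the subcategory $\D(V,\W)\subset\D(V\times\vec\R)$. This proves both full faithfulness statements.

The functors $\D(Y_n)/\Sp\to\D(V,\W)$ and $\F_{B_n}$ are fully faithful and preserve colimits, so we can compare their images on generators. The first image is generated by the $\bS(f)$ with $f$ convex and $n$-Lipschitz. By Hahn--Banach, such an $f$ has a subgradient at every point, necessarily in $B_n$. Hence $f$ has the form in Proposition~\ref{prop:legendre}, with $K=B_n$ and $g(\xi)=\inf_v(f(v)-b(v,\xi))$. So $\bS(f)$ lies in the image of $\F_{B_n}$.

Conversely, the finite intersections $U$ of weak-$\ast$ open half-spaces form a basis of $B_n$. For such $U$, the sheaf $\bS_U$ is a finite limit of sheaves $\bS_C$ with $C$ closed and convex. Therefore $\D(B_n,\W)$ is generated by the $\bS_C\otimes\bS(r)$, with $C$ nonempty, closed and convex, and $r\in\R$. This object is $\bS(g)$ for the function $g$ equal to $r$ on $C$ and to $-\infty$ elsewhere. By Proposition~\ref{prop:legendre}, its transform is $\bS(f)$ for a convex $n$-Lipschitz function $f$.
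\end{proof}

Now we let $n$ grow. For a Lipschitz function $g\colon V\to\R$, the set $\{t\leq g(x)\}$ defines a closed subspace $Z_g\subset V\times\vec\R$. If $g$ is $n$-Lipschitz, it also defines a closed subspace $Z_{n,g}\subset Y_n$.

\begin{proposition}\label{prop:limit}
The map $Z_g\to\lim_nZ_{n,g}$ is an isomorphism, where the limit is formed in locales.
\end{proposition}

\begin{proof}
Via $u\mapsto\epi(g-u)\cap Z_g$, the frame of open subsets of $Z_g$ is the frame $L$ of lower semicontinuous functions $u\colon V\to[0,\infty]$. Let $L_n\subset L$ be the subframe consisting of the $n$-Lipschitz functions and the constant $\infty$. As $g$ is Lipschitz, the frames of the $Z_{n,g}$ are interleaved with the $L_n$. So we have to show that $L=\colim_nL_n$ in frames.

A filtered colimit of frames is the limit of the underlying posets along the right adjoints. Thus an element of $\colim_nL_n$ is a downward closed subset $J\subset\bigcup_nL_n$ such that each $J\cap L_n$ is closed under arbitrary suprema. Its image in $L$ is $\sup J$. This map is surjective, as any element of $L$ is the supremum of the Lipschitz functions below it. For injectivity, we show that if $u\in L_m$ and $u\leq\sup J$, then $u\in J$. Since $\infty$ is a supremum of finite constants, we may assume that $u$ is finite.

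Consider the functions
\[
\tau(x,h,n)=\max(0,h-n\|\cdot-x\|)\in L_n.
\]
Any finite $w\in L_n$ is the supremum of the $\tau(x,h,n)$ with $0<h<w(x)$. So if $w\notin J$, one of these functions is not in $J$. Suppose that $u\notin J$. Inductively, we find $\tau_k=\tau(x_k,h_k,m+k)\notin J$ for $k\geq0$, with
\[
0<h_0<u(x_0),\qquad0<h_{k+1}<\tau_k(x_{k+1}).
\]
In particular, $m\|x_{k+1}-x_k\|<h_k-h_{k+1}$. Hence the $h_k$ decrease to some $h\geq0$, and by completeness the $x_k$ converge to some $x\in V$ with $m\|x-x_0\|\leq h_0-h$. It follows that
\[
u(x)\geq u(x_0)-m\|x-x_0\|>h.
\]
So there is $w\in J$ with $w(x)>h$. For large $k$ we have $w\in L_{m+k}$ and $w(x_k)>h_k$. Then $\tau_k\leq w$, so $\tau_k\in J$, a contradiction.
\end{proof}

\section{The Fourier equivalence}

Let $V$ be any topological vector space. For a continuous seminorm $p$, let $V_p$ be the Banach space obtained as the separated completion of $(V,p)$. We define
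\[
\widehat V=\lim_pV_p,
\]
the cofiltered limit in locales, and write $c\colon V\to\widehat V$ for the natural map. If $V$ is a Banach space, then $\widehat V=V$. The compact set $B_p\subset V'$ is the unit ball of $V_p'$, so the evaluation pairing extends to compatible maps $b\colon\widehat V\times B_p\to\R$.

\begin{theorem}\label{thm:main}
For every topological vector space $V$, the Fourier transform
\[
\widehat\F\colon\D_!(V',\W)\to\D(\widehat V,\W)
\]
is an equivalence. Its inverse takes $G$ to the family of sheaves $\pi_{K\ast}(\pi_{\widehat V}^!G\otimes\bS(-b))$ on the compact subsets $K\subset V'$, where $\pi_{\widehat V}^!$ is the right adjoint of $\pi_{\widehat V\ast}$.
\end{theorem}

\begin{proof}
The stated formula describes the right adjoint of $\widehat\F$, so only the first assertion needs proof. By cofinality and by (b),
\[
\D_!(V',\W)=\colim_p\D_!(V_p',\W),\qquad\D(\widehat V,\W)=\colim_p\D(V_p,\W),
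\]
and $\widehat\F$ is the colimit of the Fourier transforms of the $V_p$. We may therefore assume that $V$ is a Banach space.

By Propositions~\ref{prop:ff} and~\ref{prop:lipschitz}, the categories $\D(B_n,\W)$ and $\D(Y_n)/\Sp$ define the same increasing sequence of full subcategories of $\D(V,\W)$. So we must show that
\[
\colim_n\D(Y_n)/\Sp\to\D(V,\W)
\]
is an equivalence. Consider the directed set of pairs $(n,g)$ with $g$ an $n$-Lipschitz function, ordered componentwise. The $\D(Z_{n,g})$ form an increasing system of full subcategories of $\D(V\times\vec\R)$, and so map compatibly to the quotient $\D(V,\W)$. We compute their colimit in two ways. Taking the colimit over $g$ first and using Proposition~\ref{prop:irreducible} gives $\colim_n\D(Y_n)/\Sp$. Taking the colimit over $n$ first and using Proposition~\ref{prop:limit} and (b) gives $\colim_g\D(Z_g)$, where $g$ runs through all Lipschitz functions.

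By cofinality, the last category is $\colim_g\colim_{k\in\mathbb N}\D(Z_{g+k})$. It is thus enough to see that, for each $g$, the functor
\[
\colim_{k\in\mathbb N}\D(Z_{g+k})\to\D(V,\W)
\]
is an equivalence. The shear by $g$ reduces this to $g=0$. That case is Proposition~\ref{prop:irreducible} for $Y=\vec\R$, tensored with $\D(V)$.
\end{proof}

Taking $\W$-linear functors to $\W$ on both sides, we obtain a dual form of the theorem.

\begin{corollary}
The category of $\W$-valued cosheaves on $\widehat V$ is equivalent to the limit $\lim_K\D(K,\W)$ along pullbacks, where $K$ runs through the compact subsets of $V'$.
\end{corollary}

\section{Classification of Fourier pairs}

We now determine when the completion in Theorem~\ref{thm:main} can be omitted.

\begin{definition}
A family $\U$ of open subsets of a topological vector space $V$ is \emph{uniformly local} if:
\begin{enumerate}
\item[{\rm (i)}] it is closed under passage to open subsets;
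\item[{\rm (ii)}] it contains an open set $U$ whenever there is an open neighbourhood $N$ of $0$ with $U\cap(x+N)\in\U$ for all $x\in V$.
\end{enumerate}
The space $V$ is \emph{supercomplete} if every uniformly local family that covers $V$ has $V$ as a member.
\end{definition}

This is a form of the covering condition by which Isbell \cite{IsbellSuper} characterized the uniform spaces whose hyperspace of closed subsets is complete. Its relation to locales goes back to \cite{IsbellAtomless}; see also \cite{Hohti}. The next two propositions belong to that circle of ideas, and we include proofs so as to rely only on the definition above.

\begin{proposition}\label{prop:examples}
\begin{enumerate}
\item[{\rm (i)}] Fr\'echet spaces are supercomplete.
\item[{\rm (ii)}] The dual of a Fr\'echet space, with the topology of compact convergence, is supercomplete.
\item[{\rm (iii)}] Supercomplete spaces are complete.
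\item[{\rm (iv)}] If $I$ is uncountable, the complete space $\R^I$ is not supercomplete.
\end{enumerate}
\end{proposition}

\begin{proof}
In (i) and (ii), let $\U$ be a uniformly local family covering the space $V$ in question. For (i), choose a complete invariant metric. If $V\notin\U$, we inductively find open sets $U_1\supset U_2\supset\cdots$, none of them in $\U$, with diameters tending to $0$. They are nonempty, so they converge to a point. That point has a neighbourhood in $\U$, which contains $U_k$ for large $k$. This is a contradiction.

For (ii), the Banach--Dieudonn\'e theorem \cite[IV.6.3]{Schaefer} gives an exhaustion of $V$ by compact sets $\{0\}=K_0\subset K_1\subset\cdots$ with $K_n+K_n\subset K_{n+1}$, such that a subset is open as soon as its intersection with each $K_n$ is open in $K_n$. By compactness, there is an absolutely convex open neighbourhood $N_n$ of $0$ with $x+3N_n\in\U$ for all $x\in K_n$. Each set $(K_n+N_n)\cap(y+N_n)$ is empty or contained in one of these $x+3N_n$. Hence $K_n+N_n\in\U$. Now put
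\[
N=\bigcap_{n\geq1}(K_{n-1}+N_n).
\]
All but finitely many terms contain a given $K_m$, so $N$ is an open neighbourhood of $0$. For $x\in K_{n-1}$ we have $x+N\subset K_n+N_n$. Thus $x+N\in\U$ for all $x$, and $V\in\U$.

For (iii), suppose that a Cauchy filter has no limit. The open sets that are disjoint from some member of the filter then cover $V$. They form a uniformly local family, because every neighbourhood of $0$ has a translate in the filter. But $V$ is not among them.

For (iv), attach to each injection $\sigma\colon J\to\mathbb Z$ from a finite subset $J\subset I$ the set $[\sigma]=\{x\mid x|_J=\sigma\}$. Let $\U$ consist of the open sets containing no $[\sigma]$; then $\R^I\notin\U$. The sets $\{x_i\notin\mathbb Z\}$ and $\{|x_i-x_j|<1\}$, $i\neq j$, lie in $\U$. They cover $\R^I$, since there is no injection $I\to\mathbb Z$. Finally, suppose $U\supset[\sigma]$, and let $N$ be a neighbourhood of $0$. Extend $\sigma$ to an injection $\sigma'$ on a finite set so large that $N$ contains all vectors vanishing on it. Then $U\cap(x+N)\supset[\sigma']$ for $x\in[\sigma']$. So $\U$ is uniformly local.
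\end{proof}

\begin{proposition}\label{prop:completion}
The map of locales $c\colon V\to\widehat V$ is an isomorphism if and only if $V$ is locally convex and supercomplete.
\end{proposition}

\begin{proof}
Write $\pr_p\colon V\to V_p$ for the natural maps. An open $a$ of $\widehat V$ is a family of open sets $a_p\subset V_p$ such that, for $p\leq q$, the set $a_p$ is the largest one whose preimage in $V_q$ lies in $a_q$. It is the join of the pullbacks of the $a_p$, and $c^\ast a=\bigcup_p\pr_p^{-1}(a_p)$. Thus $c^\ast$ is surjective on opens if and only if $V$ is locally convex, which we now assume.

Suppose that $V$ is supercomplete. As a limit of regular locales, $\widehat V$ is regular. So $c^\ast$ is injective provided that $c^\ast a=V$ implies $a=1$. Given such an $a$, let $\U=\{U\mid c_\ast U\leq a\}$, where $c_\ast$ is the right adjoint of $c^\ast$ on opens.

The family $\U$ covers $V$. Indeed, for $x\in V$, regularity gives an open $a'$ with $x\in c^\ast a'$ and $\neg a'\vee a=1$. The open $c_\ast c^\ast a'\wedge\neg a'$ has empty pullback to $V$. It is therefore $0$, as all $\pr_p$ have dense image. Hence $c_\ast c^\ast a'\leq a$, that is, $c^\ast a'\in\U$.

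The family $\U$ is also uniformly local. The balls of a fixed radius centred at the points of $\pr_p(V)$ cover $V_p$, so $\bigvee_xc_\ast(x+N)=1$ for every open neighbourhood $N$ of $0$. As $c_\ast$ preserves meets, we get $c_\ast U=\bigvee_xc_\ast(U\cap(x+N))$, which gives the claim. We conclude that $V\in\U$, so $a=1$.

Conversely, suppose that $c$ is an isomorphism, and let $\U$ be a uniformly local family covering $V$. Call an open set $O\subset V_p$ \emph{small} if $\pr_p^{-1}(O')\in\U$ for every open $O'$ with $\overline{O'}\subset O$. Any union $O$ of small sets is small. Indeed, given $O'$, the open sets $H\subset V_p$ with $\pr_p^{-1}(H\cap O')\in\U$ form a uniformly local family. It covers $V_p$, since each point lies in a small set or outside $\overline{O'}$. So it contains $V_p$, by Proposition~\ref{prop:examples}(i).

Let $a_p$ be the largest small subset of $V_p$, and let $s\colon V_q\to V_p$ be a transition map. If $s^{-1}(O)$ is small, then so is $O$, because $\overline{O'}\subset O$ implies $\overline{s^{-1}(O')}\subset s^{-1}(O)$. If $O$ is small, then so is $s^{-1}(O)$, being the union of the small sets $s^{-1}(O')$ with $\overline{O'}\subset O$. Therefore the $a_p$ define an open $a$ of $\widehat V$. Every point of $V$ is the centre of a seminorm ball lying in $\U$, so $c^\ast a=V$. Thus $a=1$. This means that $V_p$ is small, and so $V\in\U$.
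\end{proof}

\begin{theorem}\label{thm:pairs}
Let $b$ be a pairing between a topological vector space $V$ and a compactological vector space $E$. Then
\[
\F_b\colon\D_!(E,\W)\to\D(V,\W)
\]
is an equivalence if and only if $V$ is locally convex and supercomplete, and $\beta\colon E\to V'$ is an isomorphism of compactological vector spaces.
\end{theorem}

\begin{proof}
If $E=V'$, then $\F_b=c^\ast\widehat\F$. By Theorem~\ref{thm:main} and Propositions~\ref{prop:conservative} and~\ref{prop:completion}, this is an equivalence exactly when $V$ is locally convex and supercomplete. It remains to show that if $\F_b$ is an equivalence, then $\beta$ is an isomorphism.

If $\beta(\xi)=0$, the skyscraper sheaves $\delta_\xi$ and $\delta_0$ have the same transform. They are then isomorphic, so $\xi=0$. Hence $\beta$ is injective, and we can regard the compact subsets $K$ of $E$ as compact subsets of $V'$. We must show that every compact subset $L\subset V'$ lies in one of them.

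Let $G=\F_L(\bS_L)$, where $\bS_L$ is the unit of $\D(L,\W)$. Since $\F_b$ is an equivalence, the counits give
\[
G=\colim_K\F_K\F_K^RG,
\]
where $K$ runs through the compact subsets of $E$ and $\F_K^R$ is the right adjoint of $\F_K$. By Proposition~\ref{prop:ff}, applied to $K\cup L$, we have
\[
\F_K\F_K^RG=\F_{K\cup L}(\Gamma_K\bS_L)=\F_L(A_K)
\]
for a sheaf $A_K\in\D(L,\W)$ supported on $K\cap L$. As $\F_L$ is fully faithful and preserves colimits, the $A_K$ form a filtered diagram with colimit $\bS_L$.

Now apply the retraction $\rho$. It exhibits the constant sheaf in $\D(L)$ as a filtered colimit of sheaves supported on the sets $K\cap L$. The constant sheaf is a compact object of $\D(L)$ by (c), so it is a retract of one of them. For the corresponding $K$, we get $L\subset K$.
\end{proof}

\begin{corollary}
A metrizable topological vector space $V$ has a Fourier equivalence $\D_!(V',\W)\cong\D(V,\W)$ if and only if it is a Fr\'echet space. In that case, give $V'$ the topology of compact convergence, and regard $V$ as compactological by means of its compact subsets. Then the Fourier transform in the other direction is also an equivalence,
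\[
\D_!(V,\W)\cong\D(V',\W).
\]
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:pairs} with Proposition~\ref{prop:examples}. For the last assertion, recall that closed absolutely convex hulls of compact subsets of $V$ are compact. By the Mackey--Arens and bipolar theorems, the dual of $V'$ is therefore $V$, and its equicontinuous subsets are the relatively compact ones.
\end{proof}

\section{Universality of $\W$}

The functor $K\mapsto\D(K)$ on compact Hausdorff spaces, with pushforwards, is dual to the one with pullbacks, and so it is symmetric monoidal. Addition on $E$ therefore gives $\D_!(E,\Sp)$ a convolution product $\star$. Let $\C$ be a presentably symmetric monoidal stable $\infty$-category. The correspondence between functors and kernels identifies symmetric monoidal colimit-preserving functors $\D_!(E,\Sp)\to\C$ with \emph{additive line bundles} on $E$ with coefficients in $\C$. By this we mean maps from $E$ to $K\mapsto(\D(K,\C)^\simeq,\otimes)$ of presheaves of commutative monoids on compact Hausdorff spaces. For $E=\R$, this is the notion used in \cite[Section 5]{Scholze}, and $\exp$ is an example.

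\begin{corollary}
For every topological vector space $V$, the Fourier transform is an equivalence of symmetric monoidal categories
\[
(\D_!(V',\W),\star)\cong(\D(\widehat V,\W),\otimes).
\]
If $\C$ is a commutative $\W$-algebra, then the space of additive line bundles on $V'$ with coefficients in $\C$ is the set of maps of locales $\mathrm{Sm}(\C)\to\widehat V$, where $\mathrm{Sm}(\C)$ is the smashing spectrum.
\end{corollary}

\begin{proof}
Since $b$ is additive in $V'$, the kernel $b^\ast\exp$ is an additive line bundle on $V'$ with coefficients in $\D(\widehat V,\W)$. So the equivalence of Theorem~\ref{thm:main} is symmetric monoidal. It identifies additive line bundles with symmetric monoidal colimit-preserving functors $\D(\widehat V)\to\C$. By \cite[Theorem A]{Aoki}, these are the maps $\mathrm{Sm}(\C)\to\widehat V$.
\end{proof}

In other words, over $\mathrm{Spec}(\W)$ the Cartier dual of $V'$ is $\widehat V$. For $V=\R$, removing the origin from this statement gives the torsor property of \cite[Proposition 6.1]{Scholze}.

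Scholze's universality result \cite[Section 5]{Scholze} reads as follows. Suppose that an additive line bundle $\mathcal L$ on $\R$ with coefficients in $\C$ induces a Fourier equivalence on $\R$. Then $\mathcal L$ is obtained from $(\exp,(-1)^\ast\exp)$ by base change along a symmetric monoidal functor $\W\times\W\to\C$. The same coefficients are universal in every dimension.

\begin{corollary}
Let $V\neq0$ be a locally convex space, and let $\mathcal L$ be an additive line bundle on $\R$ with coefficients in $\C$. The kernel $b^\ast\mathcal L$ defines an equivalence $\D_!(V',\C)\cong\D(\widehat V,\C)$ if and only if $\mathcal L$ is obtained from $(\exp,(-1)^\ast\exp)$ by base change along a symmetric monoidal functor $\W\times\W\to\C$.
\end{corollary}

\begin{proof}
Sufficiency follows from Theorem~\ref{thm:main} by base change. Conversely, $\R$ is a retract of $V$ by Hahn--Banach. By functoriality, the transform for $\R$ is a retract of the transform for $V$. It is therefore an equivalence, and Scholze's result applies.
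\end{proof}

\section{Outlook}

The convolution category $\D_!(E,\W)$ exists for every compactological vector space $E$. This includes the spaces of $p$-measures, $0<p<1$, which underlie the liquid vector spaces of \cite{Analytic}. Their compact subsets are in general not contained in convex ones. By Theorem~\ref{thm:pairs}, no pairing with a topological vector space then gives a Fourier equivalence. The Cartier dual still makes sense as the spectrum of the convolution category, in the generalized algebraic geometry of \cite[Section 6]{Scholze}, and we do not know a geometric description of it.

\end{document}
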